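\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\KER}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\EPS}{\varepsilon}
\newcommand{\QEDEX}{\hfill$\lozenge$}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\Res}{Res}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[On the Characteristic Equation of Neural Field Models]
{On the Characteristic Equation of Neural Field Models with Transmission Delays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{delay equation, neural field, characteristic equation, resolvent,
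boundary value problem}

\begin{abstract}
The stability of a delayed neural field is governed by an integral equation
that depends nonlinearly on the spectral parameter. For a field on an interval
whose connectivity is a sum of exponentials, van Gils, Janssens, Kuznetsov and
Visser reduced this equation to a determinant condition and found the resolvent
in closed form. We give a short, self-contained proof of both theorems. Once
the signals arriving from the left and from the right are taken as the
unknowns, the problem becomes a first-order system whose matrix is diagonal
plus rank one. The known formulas can be read off from the eigenvectors of this
matrix. The argument also shows that an invertibility hypothesis in the
resolvent theorem is automatic, covers the degenerate cases, and identifies the
order of a root with the algebraic multiplicity of the eigenvalue.
\end{abstract}

\maketitle

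\section{Introduction}\label{sec:intro}
Neural fields describe the mean activity of nervous tissue as a function of
time and position. They go back to Wilson and Cowan \cite{WC}, Nunez
\cite{Nunez} and Amari \cite{Amari}. Since action potentials travel at finite
speed, the models contain delays that depend on distance, and their steady
states have been studied by functional analytic means in \cite{FF,VF,GJKV}.

We consider one population on the interval $[-1,1]$, with membrane potential
$V$ satisfying
\begin{equation}\label{eq:NF}
  \frac{\partial V}{\partial t}(t,x)=-\alpha V(t,x)
  +\int_{-1}^1 \hat J(x,r)\,f\bigl(V(t-\tau_0-|x-r|,r)\bigr)\,dr .
\end{equation}
Here $\alpha>0$, $\tau_0\ge0$, the activation function $f$ is smooth with
$f(0)=0$, and $\hat J$ is a linear combination of $N$ exponentials in $|x-r|$.
The main result of van Gils, Janssens, Kuznetsov and Visser on this model is a
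characteristic equation $\det S(\lambda)=0$ for the eigenvalues of the
linearisation at zero, with an explicit $2N\times2N$ matrix $S(\lambda)$
\cite[Thm.~28]{GJKV}. Its companion is a formula for the resolvent
\cite[Thm.~30]{GJKV}. Their computation of Hopf and double Hopf normal form
coefficients rests on these two theorems.

The derivation in \cite{GJKV} differentiates the eigenvalue equation $2N$
times, removes the integrals by solving a Vandermonde system, and computes the
characteristic polynomial of the resulting scalar ODE. Differentiation loses
information, so the general solution of the ODE has to be substituted back into
the integral equation and the resulting exponentials sorted. The resolvent
takes a second substitution and an integration by parts. Dijkstra et al.\
\cite{DGJKV} simplified the evaluation of the formulas using symmetry and
residue calculus. The shortest derivation we know of in the neural field
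literature is that of Spek, Kuznetsov and van Gils \cite{SKG}, see also
\cite{SPDG}. It reaches the scalar equation by applying a product of
second-order differential operators. The substitution step remains, followed by
an argument on linear independence of exponentials.

Our purpose is to prove both theorems with neither the scalar ODE nor the
substitution step. We split each integral at $r=x$ and use the $2N$ halves as
unknowns. They solve a first-order boundary value problem that is
\emph{equivalent} to the integral equation, so nothing has to be checked
afterwards. The eigenvectors of this system are found in one line, and
$S(\lambda)$ is the matrix of boundary values of its exponential solutions.

The paper is arranged as follows. In \S\ref{sec:setting} we fix the setting and
pass from the generator to an integral equation. In \S\ref{sec:spectrum} we
prove two lemmas and deduce from them the characteristic equation
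(Theorem~\ref{thm:char}) and the resolvent formula (Theorem~\ref{thm:res}).
These two sections contain the whole proof and use only elementary facts on
linear ODE. In \S\ref{sec:degenerate}, a supplement, we treat the degenerate
cases and the question of multiplicities left open in \cite[Remark~29]{GJKV}.
Some closing comments are in \S\ref{sec:discussion}.

The tools are classical. Lemma~\ref{lem:bvp} is an instance of the equivalence
between integral equations with semi-separable kernels and linear systems with
boundary conditions, developed by Bart, Gohberg and Kaashoek \cite{BGK,GK}; see
\cite[Ch.~IX, \S XIII.10]{GGK} and \cite{GM}, and \cite{Baggeroer} for an
earlier version in estimation theory. Lemma~\ref{lem:eig} is the usual
computation for a rank-one modification of a diagonal matrix \cite{Golub}.
Replacing delayed exponential kernels by local equations is also familiar in
neural modelling \cite{JH}. What we add is the observation that the polynomial
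and the matrices of \cite{GJKV} are exactly the characteristic polynomial,
eigenvector matrix and boundary matrix of one such system.

\section{Functional analytic setting}\label{sec:setting}
Put $h:=\tau_0+2$, $Y:=C([-1,1];\CC)$ and $X:=C([-h,0];Y)$, with supremum
norms. We write $\phi(\theta,r)$ for $\phi(\theta)(r)$, and $\KER$ denotes a
nullspace. Let
\[
  J(x,r):=f'(0)\hat J(x,r)=\sum_{j=1}^N c_j e^{-\mu_j|x-r|},
  \qquad c_j,\mu_j\in\CC .
\]
The linearisation of \eqref{eq:NF} at zero is $\dot V(t)=-\alpha V(t)+LV_t$,
where $V_t(\theta):=V(t+\theta)$ and the bounded operator $L:X\to Y$ is given by
\[
  (L\phi)(x):=\int_{-1}^1 J(x,r)\,\phi(-\tau_0-|x-r|,r)\,dr .
\]
The object of study is the associated generator
\[
  A\psi:=\psi',\qquad
  D(A):=\{\psi\in C^1([-h,0];Y):\psi'(0)=-\alpha\psi(0)+L\psi\}.
\]
For $z\in\CC$, $q\in Y$ and $\phi\in X$ we set
\[
  (\EPS_z\otimes q)(\theta):=e^{z\theta}q,\qquad
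  (H_z\phi)(\theta):=\int_\theta^0 e^{z(\theta-s)}\phi(s)\,ds,\qquad
  h_z:=\phi(0)+LH_z\phi,
\]
and $\Delta(z)q:=(z+\alpha)q-L(\EPS_z\otimes q)$. With $k_j:=z+\mu_j$ this reads
\begin{equation}\label{eq:Delta}
  (\Delta(z)q)(x)=(z+\alpha)q(x)
  -e^{-z\tau_0}\sum_{j=1}^N c_j\int_{-1}^1 e^{-k_j|x-r|}q(r)\,dr .
\end{equation}
The following reduction is standard \cite[Prop.~VI.6.7]{EN}. We include its
proof.

\begin{lemma}\label{lem:red}
The solutions $\psi\in D(A)$ of $(z-A)\psi=\phi$ are the functions
$\psi=\EPS_z\otimes q+H_z\phi$ with $q\in Y$ and $\Delta(z)q=h_z$.
\end{lemma}
\begin{proof}
The solution of $\psi'=z\psi-\phi$ with $\psi(0)=q$ is
$\EPS_z\otimes q+H_z\phi$. It lies in $D(A)$ if and only if
$zq-\phi(0)=-\alpha q+L(\EPS_z\otimes q)+LH_z\phi$.
\end{proof}

\section{Resolvents and spectra}\label{sec:spectrum}
\subsection{A boundary value problem}\label{sec:bvp}
Fix $z\neq-\alpha$. We introduce a diagonal matrix, a column and a row, each of
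size $2N$,
\begin{align*}
  K&:=\diag(k_1,\dots,k_N,-k_1,\dots,-k_N),\\
  b&:=(-1,\dots,-1,\,1,\dots,1)^T,\\
  \ell&:=\frac{e^{-z\tau_0}}{z+\alpha}\,(c_1,\dots,c_N,\,c_1,\dots,c_N),
\end{align*}
and we put $M:=K+b\ell$. For a $C^1$ function
$w=(v,u):[-1,1]\to\CC^N\times\CC^N$ let $\beta w:=(v(1),u(-1))$.

\begin{lemma}\label{lem:bvp}
Let $g\in Y$. Then $w\mapsto q=g+\ell w$ is a bijection from the solutions of
\begin{equation}\label{eq:BVP}\tag{BVP}
  w'=Mw+bg,\qquad \beta w=0
\end{equation}
onto the solutions $q\in Y$ of $\Delta(z)q=(z+\alpha)g$.
\end{lemma}
\begin{proof}
For given $q\in Y$ the system
\begin{equation}\label{eq:W}
  w'=Kw+bq,\qquad \beta w=0
\end{equation}
consists of $2N$ uncoupled scalar initial value problems. Its unique solution
$w=Wq$ has components
\[
  v_j(x)=\int_x^1 e^{-k_j(r-x)}q(r)\,dr,\qquad
  u_j(x)=\int_{-1}^x e^{-k_j(x-r)}q(r)\,dr .
\]
Their sum is the $j$th integral in \eqref{eq:Delta}, so
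$\Delta(z)q=(z+\alpha)(q-\ell Wq)$. Now consider the pairs $(q,w)$ satisfying
both \eqref{eq:W} and $q=g+\ell w$. In such a pair each member determines the
other. Eliminating $w$ leaves $\Delta(z)q=(z+\alpha)g$, and eliminating $q$
leaves \eqref{eq:BVP}.
\end{proof}

\subsection{Characteristic equation}\label{sec:char}
As in \cite{GJKV}, we introduce the even polynomial
\[
  \PP(\rho):=\frac{e^{z\tau_0}(z+\alpha)}{2}\prod_{j=1}^N(\rho^2-k_j^2)
  +\sum_{i=1}^N c_ik_i\prod_{j\neq i}(\rho^2-k_j^2)
\]
and the following non-degeneracy hypothesis on $z\in\CC$.
\begin{itemize}
\item[(H)] $\PP$ has exactly $2N$ distinct roots $\pm\rho_1,\dots,\pm\rho_N$,
and $k_j\neq\pm\rho_i$ for all $i,j$.
\end{itemize}
It forces $\PP$ to have degree $2N$, so $z\neq-\alpha$. Under (H) we define
\begin{gather*}
  T(z):=\begin{bmatrix}T^-&T^+\\T^+&T^-\end{bmatrix},\qquad
  [T^\pm]_{j,i}:=\frac{1}{k_j\pm\rho_i},\\
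  S(z):=\begin{bmatrix}S^-&S^+\\S^+&S^-\end{bmatrix},\qquad
  [S^\pm]_{j,i}:=\frac{e^{\mp\rho_i}}{k_j\pm\rho_i},
\end{gather*}
and
$E(x):=\diag(e^{\rho_1x},\dots,e^{\rho_Nx},e^{-\rho_1x},\dots,e^{-\rho_Nx})$.
We often write $T$ for $T(z)$.

\begin{lemma}\label{lem:eig}
If \textup{(H)} holds, then $\ell T=(1,\dots,1)$ and $TE(x)$ is a fundamental
matrix of $w'=Mw$. In particular, $T$ is invertible.
\end{lemma}
\begin{proof}
The columns of $T$ are the vectors $t=(\rho-K)^{-1}b$, one for each root $\rho$
of $\PP$. Dividing $\PP(\rho)=0$ by $\prod_j(\rho^2-k_j^2)$ gives
\[
  \ell t=\frac{e^{-z\tau_0}}{z+\alpha}\sum_{j=1}^N
  \frac{2c_jk_j}{k_j^2-\rho^2}=1 .
\]
Hence $t\ne0$ and $Mt=Kt+b=\rho t$. Eigenvectors for distinct eigenvalues are
linearly independent.
\end{proof}

The upper $N$ rows of $TE(1)$ are $[\,S^-\ S^+]$ and the lower $N$ rows of
$TE(-1)$ are $[\,S^+\ S^-]$. So $S(z)$ is the matrix of boundary values of this
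fundamental matrix, and the main theorem follows at once.

\begin{theorem}[Characteristic equation]\label{thm:char}
Let \textup{(H)} hold at $z=\lambda$. Then $\lambda$ is an eigenvalue of $A$ if
and only if $\det S(\lambda)=0$. More precisely, for
$\Gamma=(\gamma_1,\dots,\gamma_N,\gamma_{-1},\dots,\gamma_{-N})^T$ put
\[
  q_\Gamma(x):=\sum_{i=1}^N
  \bigl[\gamma_ie^{\rho_ix}+\gamma_{-i}e^{-\rho_ix}\bigr].
\]
Then $\Gamma\mapsto\EPS_\lambda\otimes q_\Gamma$ is an isomorphism from
$\KER(S(\lambda))$ onto $\KER(\lambda-A)$.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:red} and \ref{lem:bvp}, the map
$w\mapsto\EPS_\lambda\otimes\ell w$ is an isomorphism from the solutions of
$w'=Mw$, $\beta w=0$ onto $\KER(\lambda-A)$. By Lemma~\ref{lem:eig}, the
solutions of $w'=Mw$ are parametrised bijectively by $w=TE(x)\Gamma$ with
$\Gamma\in\CC^{2N}$. For these, $\beta w=S(\lambda)\Gamma$ and
$\ell w=q_\Gamma$.
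\end{proof}

\begin{remark}
Theorem~28 of \cite{GJKV} states that the determinant condition is sufficient
and gives the eigenfunction above. It also assumes $k_i^2\neq k_j^2$ for
$i\ne j$. We did not use this, and it is in fact implied by (H), since
$k_i^2=k_j^2$ makes $k_i$ a root of $\PP$. \QEDEX
\end{remark}

\subsection{Resolvent}\label{sec:res}
For the inhomogeneous problem we only need to let $\Gamma$ depend on $x$.

\begin{theorem}[Resolvent]\label{thm:res}
Let \textup{(H)} hold at $z$. Then $z\notin\sigma(A)$ if and only if
$\det S(z)\neq0$. In that case $(z-A)^{-1}\phi=\EPS_z\otimes q+H_z\phi$ for all
$\phi\in X$, where
\begin{equation}\label{eq:q}
  q(x)=\frac{h_z(x)}{z+\alpha}+\sum_{i=1}^N
  \bigl[\gamma_i(x)e^{\rho_ix}+\gamma_{-i}(x)e^{-\rho_ix}\bigr].
\end{equation}
The coefficients are the entries of $\Gamma(x)=\Gamma_0+\hat\Gamma(x)$, with
$x_0\in[-1,1]$ arbitrary and
\begin{align}
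  \hat\Gamma(x)&:=\int_{x_0}^x\frac{h_z(r)}{z+\alpha}\,
  E(-r)\,T^{-1}b\,dr,\label{eq:Ghat}\\
  \Gamma_0&:=-S(z)^{-1}
  \begin{bmatrix}S^-&S^+&0&0\\0&0&S^+&S^-\end{bmatrix}
  \begin{bmatrix}\hat\Gamma(1)\\\hat\Gamma(-1)\end{bmatrix}.\label{eq:G0}
\end{align}
\end{theorem}
\begin{proof}
If $\det S(z)=0$, then $z\in\sigma(A)$ by Theorem~\ref{thm:char}. Suppose that
$\det S(z)\neq0$. By Lemmas~\ref{lem:red} and \ref{lem:bvp} we have to solve
\eqref{eq:BVP} with $g=h_z/(z+\alpha)$. Write $w=TE(x)\Gamma(x)$. By
Lemma~\ref{lem:eig} the differential equation becomes $TE(x)\Gamma'(x)=bg(x)$,
that is, $\Gamma=\Gamma_0+\hat\Gamma$ for a constant $\Gamma_0$. The boundary
condition becomes
\[
  [\,S^-\ S^+]\,\Gamma(1)=0,\qquad [\,S^+\ S^-]\,\Gamma(-1)=0,
\]
which is \eqref{eq:G0}. So there is exactly one solution, and $q=g+\ell w$ is
\eqref{eq:q}. The formulas show that $q$ depends boundedly on $\phi$.
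\end{proof}

\begin{remark}
In \cite[Thm.~30]{GJKV} the invertibility of $T(z)$ is an extra hypothesis, to
be verified in each application \cite[Remark~31]{GJKV}. By Lemma~\ref{lem:eig}
it always holds under (H). \QEDEX
\end{remark}

\section{Degenerate cases and multiplicities}\label{sec:degenerate}
Hypothesis (H) served only to write down a fundamental matrix, and $e^{xM}$
will do as well. For $z\neq-\alpha$ let $B(z)$ consist of the upper $N$ rows of
$e^{M}$ and the lower $N$ rows of $e^{-M}$, so that $\beta(e^{xM}\xi)=B(z)\xi$.
The function
\[
  \chi(z):=\det B(z)
\]
is analytic on $\CC\setminus\{-\alpha\}$.

\begin{proposition}\label{prop:general}
A point $z\neq-\alpha$ belongs to $\sigma(A)$ if and only if $\chi(z)=0$. The
map $\xi\mapsto\EPS_z\otimes\ell e^{xM}\xi$ is an isomorphism from $\KER(B(z))$
onto $\KER(z-A)$. The zeros of $\chi$ are isolated in
$\CC\setminus\{-\alpha\}$.
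\end{proposition}
\begin{proof}
The solutions of \eqref{eq:BVP} are
\[
  w=e^{xM}\xi+w_g,\qquad w_g(x):=\int_0^xe^{(x-r)M}b\,g(r)\,dr,
  \qquad B(z)\xi=-\beta w_g .
\]
The first two claims now follow from Lemmas~\ref{lem:red} and \ref{lem:bvp}.
For real $z>2\sup|J|$ we have $\|\Delta(z)q\|\ge\alpha\|q\|$, so $z$ is not an
eigenvalue and $\chi(z)\ne0$. Hence $\chi$ does not vanish identically on its
connected domain.
\end{proof}

The algebraic multiplicity of an eigenvalue $\lambda$ is the dimension of
$\bigcup_{m\ge1}\KER((\lambda-A)^m)$. The next result is proved in
Appendix~\ref{app}.

\begin{proposition}\label{prop:mult}
The algebraic multiplicity of an eigenvalue $\lambda\neq-\alpha$ of $A$ equals
the order of $\lambda$ as a zero of $\chi$.
\end{proposition}

\begin{corollary}\label{cor:mult}
If \textup{(H)} holds at an eigenvalue $\lambda$, then its algebraic
multiplicity equals the order of $\lambda$ as a zero of $\det S$.
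\end{corollary}
\begin{proof}
The roots of $\PP$ are simple at $z=\lambda$. Hence (H) persists nearby, and
the $\rho_i$ can be chosen analytic in $z$. Lemma~\ref{lem:eig} gives
$TE(x)=e^{xM}T$, so $S(z)=B(z)T(z)$ with $T(z)$ analytic and invertible.
\end{proof}

\begin{remark}
This confirms the expectation in \cite[Remark~29(ii)]{GJKV}, with multiplicity
understood as algebraic multiplicity. In particular, under (H) the simple
eigenvalues are exactly the simple roots of the characteristic equation. The
spurious roots with $\rho_1=\rho_2$ observed in \cite[\S5.2]{GJKV} come from
the factor $\det T$ in $\det S=\chi\det T$. At such points $\chi$ decides
whether there is an eigenvalue. \QEDEX
\end{remark}

\section{Discussion}\label{sec:discussion}
The functions $u_j$ and $v_j$ are the signals that reach $x$ from the left and
from the right, and $\beta w=0$ says that nothing enters through the ends of
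the interval. The scalar ODE used in earlier derivations is what remains when
these signals are eliminated, and the substitution step recovers the boundary
conditions lost on the way. Keeping the signals as unknowns makes both steps
unnecessary, and it treats eigenfunctions and resolvent together.

We have not considered the exceptional point $z=-\alpha$, which is also outside
the scope of the two theorems in \cite{GJKV}. For continuation of bifurcations
it may be worthwhile to work with $\chi$, which needs no choice of roots of
$\PP$ and has no spurious zeros.

\appendix
\section{Proof of Proposition \ref{prop:mult}}\label{app}
We repeat the proof of Lemma~\ref{lem:bvp} for principal parts at $\lambda$.
This way of counting multiplicities comes from the theory of analytic operator
functions, see \cite{GS} and, for delay equations, \cite{KVL}.

For a Banach space $Z$ let $Z^\flat$ be the space of finite sums
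$p(z)=\sum_{n\ge1}p_n(z-\lambda)^{-n}$ with $p_n\in Z$. A family of bounded
operators $F(z):Z\to\tilde Z$, analytic near $\lambda$, induces a linear map
$F^\flat:Z^\flat\to\tilde Z^\flat$ that sends $p$ to the principal part of
$Fp$. This construction respects sums and products. In particular, $F^\flat$ is
bijective if $F(\lambda)$ is invertible.

\subsubsection*{From $A$ to $\Delta$}
For $p\in Y^\flat$ put
\[
  \psi_p(\theta):=\Res_{z=\lambda}e^{z\theta}p(z)
  =e^{\lambda\theta}\sum_{n\ge1}\frac{\theta^{n-1}}{(n-1)!}\,p_n .
\]
The map $p\mapsto\psi_p$ is a linear bijection onto the functions annihilated
by some power of $\frac{d}{d\theta}-\lambda$. The generalised eigenspace
therefore consists of those $\psi_p$ for which
\[
  \Bigl(\frac{d}{d\theta}-\lambda\Bigr)^n\psi_p
  =\Res_{z=\lambda}\,(z-\lambda)^n\,\EPS_z\otimes p(z)
\]
lies in $D(A)$ for all $n\ge0$. The map
$\psi\mapsto\psi'(0)+\alpha\psi(0)-L\psi$ sends this function to
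$\Res_{z=\lambda}(z-\lambda)^n\Delta(z)p(z)$. All these residues vanish if and
only if $\Delta^\flat p=0$. So the algebraic multiplicity is
$\dim\KER(\Delta^\flat)$.

\subsubsection*{From $\Delta$ to $B$}
Let $Z:=C^1([-1,1];\CC^{2N})$. The operators
\[
  w\mapsto(w'-Kw,\ \beta w),\qquad w\mapsto(w'-Mw,\ w(0))
\]
from $Z$ to $C([-1,1];\CC^{2N})\times\CC^{2N}$ are analytic in $z$ and
invertible near $\lambda$, so they induce bijections on principal parts. By the
first, for each $q\in Y^\flat$ the system $w'=K^\flat w+bq$, $\beta w=0$ has
the unique solution $w=W^\flat q$ in $Z^\flat$. Since $\lambda\ne-\alpha$, the
equation $\Delta^\flat q=0$ is equivalent to $q=\ell^\flat W^\flat q$.
Eliminating $q$ as in Lemma~\ref{lem:bvp}, we find
\[
  \KER(\Delta^\flat)\cong\{w\in Z^\flat: w'=M^\flat w,\ \beta w=0\}.
\]
By the second bijection, the solutions of $w'=M^\flat w$ are parametrised
bijectively by $w=(e^{xM})^\flat\xi$ with $\xi\in(\CC^{2N})^\flat$. For these,
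$\beta w=B^\flat\xi$. Hence $\KER(\Delta^\flat)\cong\KER(B^\flat)$.

\subsubsection*{From $B$ to $\chi$}
The convergent power series in $z-\lambda$ form a principal ideal domain, and
$\chi\not\equiv0$. The Smith normal form over this ring gives
\[
  B(z)=P(z)\diag\bigl((z-\lambda)^{\nu_1},\dots,(z-\lambda)^{\nu_{2N}}\bigr)Q(z)
\]
with integers $\nu_i\ge0$ and with $P,Q$ analytic and invertible near
$\lambda$. Multiplication by $(z-\lambda)^\nu$ on $\CC^\flat$ has a nullspace
of dimension $\nu$. Thus $\dim\KER(B^\flat)=\sum_i\nu_i$, which is the order of
$\lambda$ as a zero of $\chi$. \qed

\end{document}
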